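\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\Par}{\mathscr P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\s}{\mathsf s}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

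\begin{document}

\title[Spin decomposition numbers beyond the RoCK range]{Decomposition numbers for abelian defect spin blocks of symmetric groups beyond the RoCK range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayers, Kleshchev and Morotti found the decomposition matrix of a spin block of weight $d<p$ whose $p$-bar-core is $d$-Rouquier. We give a closed formula which holds as soon as the core is $c$-Rouquier for some $c>d/2$, and we verify the Leclerc--Thibon conjecture for these blocks. The proof follows the irreducible modules through the derived equivalences leading away from a RoCK block, and identifies them with explicit complexes over a wreath superproduct.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be an algebraically closed field of odd characteristic $p=2\ell+1$. The spin (super)blocks $\mathcal B^{\rho,d}$ of the double covers of the symmetric groups are indexed by a $p$-bar-core $\rho$ and a weight $d$, and have abelian defect groups when $d<p$. Their decomposition matrices are unknown in general. Leclerc and Thibon \cite{LT} proposed an answer in terms of the canonical basis in type $A^{(2)}_{2\ell}$, but this can fail even in abelian defect; see \cite[\S9]{Fa}.

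Fayers, Kleshchev and Morotti \cite{FKM} solved the problem for RoCK blocks of abelian defect, that is, when $d<p$ and $\rho$ is $d$-Rouquier. Their formula is a spin version of the one in \cite{CT,LM}, and rests on the canonical basis calculation of \cite{Fa} and the Morita equivalence of \cite{KL}. Kleshchev has since extended the Morita equivalence to RoCK blocks of any defect \cite{K3}, and has announced the corresponding decomposition numbers \cite{K2}. For symmetric groups, closed formulas for certain canonical basis vectors outside RoCK blocks are given in \cite{T,CMT}; in the spin case, \cite{Fa} expresses certain further canonical basis vectors in terms of type $A^{(1)}$.

In this paper we keep the hypothesis $d<p$ and halve the Rouquier hypothesis. Beyond the RoCK range the Scopes--Kessar equivalences break down, the decomposition matrix depends on $\rho$, and a new formula is needed.

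Here is the notation for our result. Let $J=\{0,\dots,\ell-1\}$, and let $r_i$ be the number of parts of $\rho$ congruent to $i$ modulo $p$. The \emph{gaps} of $\rho$ are $g_0=r_1$ and $g_j=r_{j+1}-r_j+1$ for $0<j<\ell$, so that $\rho$ is $c$-Rouquier when all its gaps are at least $c$. We call $\rho$ \emph{$d$-semi-Rouquier} if its gaps are positive and
\begin{equation}\label{semi}
d\le 2g_j+1\quad(j\in J),\qquad\qquad d<g_{j-1}+g_j\quad(0<j<\ell).
\end{equation}
This holds whenever $\rho$ is $c$-Rouquier with $c>d/2$.

We use symmetric functions in alphabets $X_0,\dots,X_{\ell-1}$, and put $X_{-1}=X_0$ and $X_\ell=\varnothing$. Let $\Par^J(d)$ be the set of $J$-multipartitions of $d$. The products $s_\bmu=\prod_js_{\mu^{(j)}}[X_j]$ are orthonormal for an inner product $\langle\,,\rangle$, and $f^\perp$ denotes the adjoint of multiplication by $f$. A Schur function indexed by an arbitrary integer sequence is defined by the Jacobi--Trudi determinant. For a strict partition $\la$ with $p$-bar-quotient $(\la^{(0)},\dots,\la^{(\ell)})$, set
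\[
f_\la=\mathsf P_{\la^{(0)}}[X_0]\prod_{i=1}^\ell\sum_\tau s_{\la^{(i)}/\tau}[X_i]\,s_{\tau'}[X_{i-1}],
\]
where $\mathsf P$ denotes a Schur $P$-function.

Suppose $\rho$ is $d$-semi-Rouquier. Call $\bmu\in\Par^J(d)$ \emph{$j$-long} if $\mu^{(j)}_1>g_j$, and \emph{short} if this holds for no $j$. If $\bmu$ is $j$-long, its \emph{level} is $k=\mu^{(j)}_1$. Then $k>d/2$, so $j$ is unique. Let $\bar\bmu\in\Par^J(d-k)$ be obtained by deleting this part, and define
\begin{equation}\label{ndef}
n_\bmu=\sum_{a\ge b}s_{(a,b,\bar\mu^{(j)})}[X_j]\;e_{k-a-b}[X_{j-1}+X_{j+1}]\prod_{i\ne j}s_{\mu^{(i)}}[X_i].
\end{equation}
The sum is over integers $a\ge b$, with the extra condition $a\equiv b\pmod 2$ if $j=0$. Next define operators
\[
\xi_{j,k}=\sum_{a,b,c\ge0}(-1)^{a+b+c}\,h_{k+a+b+c}[X_j]\,\bigl(e_a[X_j]\,e_b[X_j]\,h_c[X_{j-1}+X_{j+1}]\bigr)^\perp,
\]
and put
\[
\pi_\bmu=\begin{cases}
\displaystyle-\sum_{r=0}^{k-g_j-1}\xi_{j,k-r}\bigl(h_r[X_j]\,s_{\bar\bmu}\bigr)&\text{if $\bmu$ is $j$-long of level $k$},\\[4mm]
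\displaystyle s_\bmu+\sum_{\bnu\text{ long}}\langle s_\bmu,n_\bnu\rangle\,\pi_\bnu&\text{if $\bmu$ is short}.
\end{cases}
\]
As in \cite{FKM}, $\mathrm S(\la)$ is a $p$-modular reduction of the irreducible spin supermodule labelled by $\la$, $h(\la)$ is the number of positive parts of $\la$, and $a(\la)\in\{0,1\}$ is the parity of the number of positive even parts.

\begin{mainthm}
Suppose $1\le d<p$ and $\rho$ is $d$-semi-Rouquier. The irreducible supermodules in $\mathcal B^{\rho,d}$ can be labelled $\mathrm D_\bmu$, for $\bmu\in\Par^J(d)$, so that
\[
[\mathrm S(\la):\mathrm D_\bmu]=2^{\lfloor\frac12(h(\la^{(0)})+a(\la))\rfloor}\,\bigl|\langle f_\la,\pi_\bmu\rangle\bigr|
\]
for every strict partition $\la$ with $p$-bar-core $\rho$ and weight $d$.
\end{mainthm}

The restricted $p$-strict partition labelling $\mathrm D_\bmu$ is given in \S\ref{proofsec}. If $\rho$ is $d$-Rouquier, then every $\bmu$ is short and $\pi_\bmu=s_\bmu$, and we recover the Main Theorem of \cite{FKM}, with the same labels.

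\begin{eg}
Take $p=3$, $d=2$ and $\rho=(1)$. Then $n_{(2)}=s_{(2)}+2s_{(1^2)}$, so $\pi_{(2)}=-s_{(2)}$ and $\pi_{(1^2)}=s_{(1^2)}-2s_{(2)}$. The multiplicities of $(\mathrm D_{(1^2)},\mathrm D_{(2)})$ in $\mathrm S(7)$, $\mathrm S(6,1)$, $\mathrm S(4,3)$, $\mathrm S(4,2,1)$ are therefore $(1,0)$, $(2,2)$, $(2,2)$, $(2,1)$. These four supermodules have dimensions $8,40,40,28$, and the two irreducibles have dimensions $8$ and $12$.
\end{eg}

Let $d_{\la\mu}(q)$ be the canonical basis coefficients of \cite{LT}.

\begin{maincor}
Under the hypotheses of the Main Theorem, the Leclerc--Thibon conjecture holds for $\mathcal B^{\rho,d}$: for all strict $\la$ and restricted $p$-strict $\mu$ in this block,
\[
[\mathrm S(\la):\mathrm D(\mu)]=2^{\lfloor\frac12(h(\la^{(0)})+a(\la))\rfloor}d_{\la\mu}(1).
\]
\end{maincor}

Since the conjecture fails in general, some hypothesis on $\rho$ is needed here. We do not know the weakest one.

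The proof has two parts. In Section~\ref{cxsec} we construct complexes $N_\bmu$ of class $n_\bmu$ over the wreath superproduct which models a RoCK block. We control their cohomology using Kostant's theorem \cite{Ko}, and we pair them with super versions of the categorical vertex operators of Cautis and Licata \cite{CL}. In Sections~\ref{blocksec} and~\ref{mainsec} we move from a RoCK block to $\mathcal B^{\rho,d}$ by the derived equivalences of \cite{CR,BK,ELV}, and show that each long irreducible module is replaced on the way by $N_\bmu[1]$.

\section{Combinatorial preliminaries}

Throughout, $1\le d<p$ and $\rho$ is $d$-semi-Rouquier. Residues of nodes, which lie in $\{0,\dots,\ell\}$, are as in \cite[\S2.1]{FKM}.

\subsection{The abacus}
The \emph{bead set} of a strict partition $\la$ contains, for each $m>0$, the integer $m$ if $m$ is a part of $\la$, and $-m$ otherwise. The \emph{runners} are the cosets of $p\Z$. On a runner other than $p\Z$ the beads display a partition, whose $r$th part is the number of vacant positions smaller than the $r$th largest bead. For $1\le i\le\ell$, the component $\la^{(i)}$ is the partition on runner $i+p\Z$. The parts of $\la^{(0)}$ are the parts of $\la$ divisible by $p$, divided by $p$. Strict partitions with a given core and weight $d$ correspond bijectively to quotients of size $d$ with $\la^{(0)}$ strict.

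\subsection{Alcoves and walls}
We organise blocks by alcoves, in the manner of Webster \cite{W}. The affine Weyl group consists of the permutations $w$ of $\Z$ with $w(-m)=-w(m)$ and $w(m+p)=w(m)+p$. Its generator $\s_0$ exchanges $\pm1$, and $\s_i$ exchanges $i$ and $i+1$ for $1\le i\le\ell$. It acts on bead sets, hence on strict partitions, and the cores are the partitions $w\varnothing$.

Put $y(w)=(w(\ell+1),\dots,w(2\ell))$. The coordinates $y_a$ are the first vacant positions of $w\varnothing$ on $\ell$ of the runners. There is one point $y(w)$ in each alcove cut out by the \emph{walls}
\begin{equation}\label{walls}
y_a=kp,\qquad y_b-y_a=(k-1)p,\qquad y_a+y_b=kp,\qquad 2y_a=(k-1)p\ \ (k\text{ even}),
\end{equation}
where $a<b$, and the alcoves of $w$ and $\s_iw$ are adjacent. We call $k$ the \emph{level} of the wall, and we stay in the chamber $p/2<y_1<\dots<y_\ell$. A step $w\to\s_iw$ is \emph{inward} if the left-hand side of the equation of the wall decreases. At $y(w)$ it then exceeds the right-hand side by $1$.

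In an inward step, $\s_i$ removes $n$ nodes of residue $i$ from the core. In the four cases of \eqref{walls} we have $n=2k-1,\ k-1,\ k-1,\ \frac k2-1$, and the simple root $\alpha_i$ has squared length $2,4,4,8$. Adding $r$ nodes of residue $i$ to the block $(w\varnothing,d)$ changes its weight to $d-\frac14r(n+r)(\alpha_i,\alpha_i)$. Hence
\begin{equation}\label{depth}
\text{the new weight is $d-k$ if $r=1$, and is less than $d-2k$ if $r=2$.}
\end{equation}
A negative weight means that there is no such block.

We represent a core with positive gaps by the point with $y_a=r_ap+a$. Let $\rho^+$ be the $d$-Rouquier core with gaps $\max\{g_j,d\}$, and fix a minimal gallery from $\rho^+$ to $\rho$. Write $\Omega_{0,k}$ for the wall $y_1=kp$, and $\Omega_{j,k}$ for the wall $y_{j+1}-y_j=(k-1)p$ when $0<j<\ell$.

\begin{lemma}\label{gallery}
Every step of the gallery is inward. The walls of level at most $d$ which it crosses are the $\Omega_{j,k}$ with $g_j<k\le d$. For each $j$ these are crossed in decreasing order of $k$.
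\end{lemma}

\begin{proof}
A minimal gallery crosses each separating wall once, and no others. Each linear form in \eqref{walls} is at least as large at $\rho^+$ as at $\rho$. So the steps are inward, and in the four cases a separating wall has $k>r_a$, $k>r_b-r_a+1$, $k>r_a+r_b$ or $k>2r_a+1$. By \eqref{semi} the numbers $r_2$, $r_{a+2}-r_a+1$ and $2r_1+1$ are all at least $d$. This leaves only the walls listed.
\end{proof}

At an intermediate alcove we read $\la^{(a)}$ from the runner containing $y_a$. With this convention each step $\la\mapsto\s_i\la$ preserves the quotient.

\begin{lemma}\label{addable}
Suppose $w\to\s_iw$ is an inward step across $\Omega_{j,k}$ and $\la$ is strict with core $w\varnothing$. Put $m=\la^{(j)}_1+h(\la^{(j+1)})$. If $m<k$, no strict partition is obtained from $\la$ by adding an $i$-node. If $m=k$ there is exactly one, and its quotient is obtained by deleting the first row of $\la^{(j)}$ and the first column of $\la^{(j+1)}$.
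\end{lemma}

\begin{proof}
Let $j>0$. Adding an $i$-node means moving a bead by $+1$ from the runner of $y_j$ to that of $y_{j+1}=y_j+(k-1)p+1$, together with the mirror image of this move. The last bead on the first runner is at $y_j+(\la^{(j)}_1-1)p$, and the first vacancy on the second is at $y_{j+1}-h(\la^{(j+1)})p$. Both claims follow.

If $j=0$, the first vacancy on runner $1+p\Z$ is at $(k-h(\la^{(1)}))p+1>0$, so $\la$ has no part congruent to $-1$. A $0$-node can therefore only be added to a part $ap$ with $0\le a\le\la^{(0)}_1$, and the same comparison applies.
\end{proof}

\section{Complexes over the wreath superproduct}\label{cxsec}

\subsection{The wreath superproduct}
Take the quiver with vertex set $J$, a loop at $0$, and two opposite arrows between each pair of consecutive vertices. Let $A$ be its path algebra modulo these relations: paths of length three vanish, paths of length two vanish unless they are cycles, and the cycles of length two at any one vertex are equal. We make \emph{every} arrow odd and of degree $1$. This is the algebra $\mathsf A_\ell$ of \cite{K3}, with degrees halved.

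The irreducible supermodule $L_j$ is even and lies in degree $0$. Its projective cover $P_j$ is also its injective hull. We grade $P_j$ so that its layers
\[
L_j,\qquad \Pi L_{j-1}\oplus\Pi L_{j+1},\qquad L_j
\]
lie in degrees $-1,0,1$. Here $\Pi$ is the parity shift, $L_{-1}=L_0$ and $L_\ell=0$.

Let $W=A\wr\mathfrak S_d$. It is non-negatively graded, and its degree zero part is semisimple. It acts on $Q^{\otimes d}$ for any $A$-supermodule $Q$. Symmetric and exterior powers are taken in the super sense, and $\Hom$ includes odd maps, so forgetting parities does not change its dimension. We write $\circ$ for the induction product and $S_\si$ for a Schur functor.

Fix even vector spaces $U_i,V_i$ of dimension $d$ for $i\in J$, and put
\[
Y=\bigoplus_iL_i\otimes U_i,\qquad G_V=\bigoplus_iP_i\otimes V_i,\qquad S_\bmu U_\bullet=\bigotimes_iS_{\mu^{(i)}}U_i .
\]
Schur--Weyl duality gives $Y^{\otimes d}=\bigoplus_\bmu L_\bmu\otimes S_\bmu U_\bullet$ and $G_V^{\otimes d}=\bigoplus_\bmu P_\bmu\otimes S_\bmu V_\bullet$. As in \cite[\S4.4]{FKM}, the $L_\bmu$ are the irreducible $W$-modules and the $P_\bmu$ are their projective covers. We identify the class of $L_\bmu$ with $s_\bmu$. Then $\circ$ becomes multiplication, and $(\Pi L_i)^{\otimes n}$ has class $e_n[X_i]$.

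\subsection{Koszul complexes}
For a partition $\si$ and $r\ge0$, put
\[
\si^{[r]}=(\si_1+1,\dots,\si_r+1,\si_{r+2},\si_{r+3},\dots).
\]
In characteristic zero the next lemma is a case of Kostant's theorem; see also \cite{G}.

\begin{lemma}\label{kostant}
Let $Z$ be a vector space and $|\si|<p$. Consider the two Koszul differentials on $\ext Z\otimes S_\si(\F v\oplus Z)$, which compute the cohomology of the abelian Lie algebra $\Hom(Z,\F v)$ and the homology of $\Hom(\F v,Z)$. In polynomial degrees less than $p$ in $Z$, the $r$th cohomology and the $r$th homology both agree with $S_{\si^{[r]}}Z$.
\end{lemma}

\begin{proof}
Polynomial $GL(Z)$-modules of degree less than $p$ are semisimple. By the Pieri rules, the multiplicity space of $S_\tau Z$ has a basis indexed by the partitions $\kappa$ for which $\si/\kappa$ is a horizontal strip and $\tau/\kappa$ is a vertical strip. These are given by $\max\{\si_{i+1},\tau_i-1\}\le\kappa_i\le\min\{\si_i,\tau_i\}$, so if there are any they form the vertices of a cube. Both differentials run along its edges.

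Every edge map is non-zero. Indeed, the map between $\kappa$ and $\kappa^-\subset\kappa$ is non-zero provided that the invariant vector of the skew Specht module for $\si/\kappa^-$, and the sign vector of that for $\tau/\kappa^-$, both involve tableaux whose first node is $\kappa/\kappa^-$. In Young's seminormal basis, the ratio of adjacent coordinates of either vector is built from factors $c$ and $c\pm1$, where $c$ is a content difference with $2\le|c|\le p-2$. So all their coordinates are non-zero.

Hence the complex on the cube is exact unless the cube is a point. This happens exactly when $\tau_i\in\{\si_i+1,\si_{i+1}\}$ for all $i$, that is, when $\tau=\si^{[r]}$ for some $r$. In that case $|\tau/\kappa|=r$.
\end{proof}

For the rest of this section fix $j\in J$, and write $P=P_j$, $U=U_j$ and $Q=P\oplus Y$. Let $z$ be the composite $P\to L_j\to P$. If $j>0$ put $x=z$. If $j=0$, let $x$ be an odd endomorphism of $P$ of degree $1$ with $x^2=z$. Choose bases $\alpha_r$ of $\Hom_A(P,Y)=U$ and $\beta_r$ of $\Hom_A(Y,P)=U^*$ with $\beta_r\alpha_s=\delta_{rs}z$. Extend all these maps by zero to $Q$, and let them act by the Leibniz rule on tensor constructions $T$ such as $Q^{\otimes d}$. On $T$ we have
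\[
\beta_r\alpha_s-\alpha_s\beta_r=\delta_{rs}z,
\]
all other pairs commute, and $x^2=z$ if $j=0$.

Our complexes have a bidegree $(c,\ga)$, where $c$ is cohomological and $\ga$ is internal. Let $U',U''$ be copies of $U$ in bidegrees $(-1,1)$ and $(1,-1)$, and put $K=\ext(U'\oplus U'')\otimes T$. Let $\iota_r$ be contraction with the $r$th coordinate of $U'$, and $\varepsilon_r$ multiplication by the $r$th basis vector of $U''$. These operators all anticommute. Therefore
\[
\partial=\sum_r(\iota_r\alpha_r+\varepsilon_r\beta_r)\qquad\text{and}\qquad\omega=\sum_r\varepsilon_r\iota_r
\]
commute, and $\partial^2=\omega z$. For $(u,u')=(z,1)$, and also for $(u,u')=(x,x)$ if $j=0$, we obtain a complex
\[
C(T,u)=K\oplus K\eta,\qquad \phi+\psi\eta\longmapsto(\partial\phi-\omega u'\psi)+(u\phi-\partial\psi)\eta .
\]
Here $\eta$ has bidegree $(1,-\deg u)$ and the parity of $u$. The differential commutes with $GL(U)$. Write $H^c_\ga(u)$ for the cohomology in bidegree $(c,\ga)$.

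If $j=0$, the map $\theta(\phi+\psi\eta)=\omega\psi+\phi\eta$ has bidegree $(1,-1)$ and anticommutes with the differential of $C(T,x)$. Cancelling its identity component in its mapping cone leaves $C(T,z)$. So there is an exact sequence
\begin{equation}\label{les}
H^c_\ga(x)\longrightarrow H^c_\ga(z)\longrightarrow H^c_{\ga+1}(x)\xrightarrow{\ \theta\ }H^{c+1}_\ga(x)\longrightarrow H^{c+1}_\ga(z).
\end{equation}
On cocycles lying in $K$, the first map is the identity and the second is $\pm x$.

Let $M=\Hom_A(P,Q)$, graded as a subspace of $Q$. It contains $M^\circ=\F v_-\oplus U\oplus\F v_+$, where $v_-$ generates $P$ and $v_+=zv_-$. We have $M=M^\circ$ if $j>0$. If $j=0$ then $M=M^\circ\oplus\F v_0$, where $v_0=xv_-$ is odd.

\begin{lemma}\label{heis}
Suppose $|\si|<p$. In degrees less than $p$ in $U$, the cohomology of $C(S_\si M^\circ,z)$ is the direct sum over $r,s\ge0$ of the modules $S_{(\si^{[r]})^{[s]}}U$. The summand for $(r,s)$ has bidegree $(r-s,a-b)$, where $a=\si_{r+1}-r$ and $b=\si^{[r]}_{s+1}-s$.
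\end{lemma}

\begin{proof}
The complex splits by the degree $m$ in $U$ and the weights $a,b$ for rescaling $v_+,v_-$, where $U',U'',\eta$ have weights $(0,-1),(-1,0),(-1,1)$. We have $a+b+m=|\si|$, and the internal degree is $a-b$.

Put $Z=U\oplus\F v_-$, and combine $\ext U''$ with $\eta$ to form $\ext Z$. The complex becomes the total complex which first takes cohomology of $\Hom(Z,\F v_+)$ and then homology of $\Hom(\F v_-,U)$. The first step takes place in degree $m+b$ in $Z$. So if $m+b<p$, two applications of Lemma~\ref{kostant} give the result. The spectral sequence degenerates because $(a,b)$ determines $(r,s)$.

Otherwise $m+a+1<p$, since $(m+b)+(m+a+1)\le2p-1$. In this case put $Z=U\oplus\F v_+$, and first take homology of $\Hom(\F v_-,Z)$, then cohomology of $\Hom(U,\F v_+)$. The first step now takes place in degree $m+a+1$. By Lemma~\ref{kostant} the answer is the same as in characteristic zero, where the previous calculation always applies.
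\end{proof}

\begin{lemma}\label{row}
Suppose $0<n<p$. In degrees at most $n$ in $U$ and internal degrees at least $-n$, the inclusion $\ext U'\otimes v_+^n\to C(\Sym^nM,x)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The coordinate projection onto $\ext U'\otimes v_+^n$ is a chain map, so the inclusion is injective on cohomology. Take $\si=(n)$ in Lemma~\ref{heis}. The terms with $r=0$ give $\ext U$. Those with $r>0$ have internal degree at most $-n-2$ if $s=0$, and degree at least $n+2$ in $U$ if $s>0$. This settles the case $j>0$.

If $j=0$, then $\Sym^nM=\Sym^nM^\circ\oplus v_0\Sym^{n-1}M^\circ$. In the given range $H(z)$ is therefore $\ext U'\otimes\langle v_+^n,v_0v_+^{n-1}\rangle$, and $x$ maps these two vectors to $0$ and $v_+^n$. Use descending induction on $\ga$ in \eqref{les}. If the claim holds in degree $\ga+1$, the second map is onto, so $\theta=0$. Then $H_\ga(x)$ is the kernel of the second map, which is the claim in degree $\ga$.
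\end{proof}

\subsection{The complexes $N_\bmu$}
For $g_j<k\le d$, let $C^k$ be the part of $C(Q^{\otimes d},x)$ of total degree $d-k$ in the spaces $U_i$. It is a bounded complex of graded $W$-supermodules. Its part $N^k$ in internal degrees $\ga\ge0$ is a subcomplex of $W$-supermodules. If $\bmu$ is $j$-long of level $k$, let $N_\bmu\subseteq C_\bmu$ be the multiplicity spaces of $S_{\bar\bmu}U_\bullet$ in $N^k\subseteq C^k$.

\begin{propn}\label{Nprop}
Suppose $\bmu$ is $j$-long of level $k$.
\begin{enumerate}
\item $H^c(N_\bmu)=0$ for $c>0$, and $H^c(C_\bmu/N_\bmu)=0$ for $c\le0$.
\item The class of $N_\bmu$ is $n_\bmu$.
\item If $i\ne j$, no term of $N_\bmu$ has a composition factor $L_\bnu$ with $\bnu$ $i$-long.
\end{enumerate}
\end{propn}

\begin{proof}
Over the degree zero part of $A$ we have $Q=(L_j\otimes M^\circ)\oplus Q_0$, where $Q_0$ lies in degree $0$ and is killed by $\alpha_r,\beta_r,z$. So over the degree zero part of $W$,
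\begin{equation}\label{split}
C(Q^{\otimes d},z)=\bigoplus_\si\bigl(L_j(\si)\circ Q_0^{\otimes(d-|\si|)}\bigr)\otimes C(S_\si M^\circ,z),
\end{equation}
where $L_j(\si)$ has class $s_\si[X_j]$.

(i) In Lemma~\ref{heis}, $c+\ga$ equals $\si_{r+1}-\si_{s+1}-1$ if $r>s$, and $\si_{r+1}-\si_{s+2}$ if $r\le s$. Hence
\[
H^c_\ga(z)=0\qquad\text{if $c>0$ and $c+\ga\ge0$, or if $c\le0$ and $c+\ga<0$.}
\]
This suffices when $j>0$. For $j=0$ we use \eqref{les}. If $c>0$ and $c+\ga>0$, then $\theta$ embeds $H^c_\ga(x)$ in $H^{c+1}_{\ga-1}(x)$. Iterating, we get $H^c_\ga(x)=0$, since the complex is bounded. If $c\le0$ and $c+\ga<0$, then $\theta$ maps $H^{c-1}_{\ga+1}(x)$ onto $H^c_\ga(x)$, and iterating again gives $H^c_\ga(x)=0$.

(ii) By the Jacobi--Trudi rule, $s_{(a,\tau)}=(-1)^rs_\si$ if $\tau=\si^{[r]}$ and $a=\si_{r+1}-r$, and $s_{(a,\tau)}=0$ if there are no such $\si,r$. Let $t$ mark the internal degree. By Lemma~\ref{heis}, the $\bar\bmu$-part of \eqref{split} has class
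\[
\sum_{a,b\in\Z}t^{a-b}s_{(a,b,\bar\mu^{(j)})}[X_j]\;e_{k-a-b}[X_{j-1}+X_{j+1}]\prod_{i\ne j}s_{\mu^{(i)}}[X_i].
\]
For $j>0$, keeping the non-negative powers of $t$ gives \eqref{ndef}. For $j=0$ we must first divide by $1+t^{-1}$. The coefficients of the non-negative powers in $t^n-t^{n-1}+t^{n-2}-\cdots$ sum to $1$ if $n\ge0$ is even, and to $0$ otherwise. This gives \eqref{ndef} again.

(iii) The only possible factor of $P$ at vertex $i$ is one copy of $\Pi L_i$, which occurs when $|i-j|=1$. So by the Pieri rule $\nu^{(i)}_1\le d-k+1$ if $|i-j|=1$, and $\nu^{(i)}_1\le d-k$ otherwise. As $k>g_j$, both bounds are at most $g_i$ by \eqref{semi}.
\end{proof}

\subsection{Vertex operator complexes}
For an $A$-supermodule $G$, the abelian Lie superalgebra $\Hom_A(P,G)$ acts on the $W$-supermodule $(P\oplus G)^{\otimes d}$. For $g_j<k\le d$, let $\cX_k(G)$ be the part of its homology Koszul complex which has degree $d-k$ in $G$. The term in cohomological degree $-r$ is
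\[
\ext^r\Hom_A(P,G)\otimes\bigl(P^{\otimes(k+r)}\circ G^{\otimes(d-k-r)}\bigr),\qquad 0\le r\le d-k.
\]
Let $\cD$ be the bounded derived category of finite-dimensional $W$-modules, with gradings and parities forgotten.

\begin{lemma}\label{Xlem}\leavevmode
\begin{enumerate}
\item If $G$ is projective, the term of $\cX_k(G)$ in degree $-r$ is a sum of modules $P_\bmu$ with $\mu^{(j)}_1\ge k+r$. If $\mu^{(j)}_1=k$, then $\Hom_W(\cX_k(G_V),L_\bmu)=S_{\bar\bmu}V_\bullet$.
\item $\cX_k(Y)$ is quasi-isomorphic to the total complex of a double complex whose columns $\cX^{(0)},\cX^{(1)},\dots$ are summands of complexes $\cX_k(G)$ with $G$ projective. If $B\in\cD$ and $\Hom_\cD(B,\cX^{(c)}[-c])=0$ for all $c\ge0$, then $\Hom_\cD(B,\cX_k(Y))=0$.
\item $C^k$ has a finite filtration with factors $\ext^bU''\otimes\cX_{k+b}(Y)\eta^\delta$, for $0\le b\le d-k$ and $\delta\in\{0,1\}$. In $\cD$ such a factor is a sum of copies of $\cX_{k+b}(Y)[-b-\delta]$.
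\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Pieri rule.

For (ii), take a minimal graded injective resolution $Y\to I^\bullet$; its terms are projective. Since $r<p$, the functor $\ext^r$ is a natural summand of a tensor power. So the K\"unneth formula shows that $\cX_k(Y)\to\cX_k(I^\bullet)$ is a quasi-isomorphism. The $c$th column is a summand of $\cX_k(\bigoplus_{a\le c}\Pi^aI^a)$. The columns beyond the $c$th form a subcomplex in degrees greater than $c-d$, which receives no maps from $B$ when $c$ is large. The last claim follows.

For (iii), filter by $2b+\delta$. The only part of the differential which does not increase this number is $\pm\sum\iota_r\alpha_r$.
\end{proof}

The inequality $k>d/2$ is essential in the next calculation.

\begin{propn}\label{pairing}
Suppose $g_j<k,k'\le d$ and $G$ is projective. Then $\Hom_W(\cX_k(G),N^{k'})$ is exact if $k<k'$. If $k\ge k'$, its cohomology is
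\[
\ext^{k-k'}U'\otimes v_+^k\otimes\Sym^{d-k}\Hom_A(G,Y),
\]
in cohomological degree $k'-k$. This identification respects internal degrees, the groups $GL(U_i)$, and the groups $GL(V_i)$ when $G=G_V$.
\end{propn}

\begin{proof}
Put $\mathfrak a=\Hom_A(P,G)$ and $R=\Hom_A(G,Q)$. We grade $R$ as a direct sum of subspaces of $Q$, so that it lies in degrees $-1,0,1$. We have
\[
\Hom_W\bigl((P\oplus G)^{\otimes d},Q^{\otimes d}\bigr)=\bigoplus_n\Sym^nM\otimes\Sym^{d-n}R,
\]
and $\mathfrak a$ acts through the maps $R\to M$ given by precomposition. Let $B_n$ be the part of $C(\Sym^nM\otimes\Sym^{d-n}R,x)$ with non-negative internal degree and with degree $d-k'$ in the $U_i$. The complex to be computed is the total complex of $\bigoplus_r(\ext^r\mathfrak a)^*\otimes B_{k+r}$.

Kill $U''$ and $\eta$, and in the factor $\Sym M$ kill all basis vectors of $M$ except $v_+$. This defines an $\mathfrak a$-equivariant chain map from $\bigoplus_nB_n$ to $\bigoplus_n\bar B_n$. Here $\bar B_n$ is the part of $\ext U'\otimes v_+^n\otimes\Sym^{d-n}R$ of degree $d-k'$ in the $U_i$, with differential $\sum\iota_r\alpha_r$.

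We claim that $B_n\to\bar B_n$ is a quasi-isomorphism for $n\ge k$. Filter both sides by the internal degree $\ga$ of the factor $\Sym^{d-n}R$. In the associated graded complexes the operators $\alpha_r,\beta_r,x$ no longer act on that factor. So we are comparing $\ext U'\otimes v_+^n$ with the part of $C(\Sym^nM,x)$ in internal degrees at least $-\ga$. Since $|\ga|\le d-n<n$ and $d-k'<n$, Lemma~\ref{row} proves the claim.

We may therefore replace $B_n$ by $\bar B_n$. Now $R=\Hom_A(G,P)\oplus\Hom_A(G,Y)$. Taking the coefficient of $z$ in a composite identifies $\Hom_A(G,P)$ with $\mathfrak a^*$. An element of $\mathfrak a$ acts on $\bigoplus\bar B_n$ as $v_+$ times the corresponding derivative in these variables. So the $\mathfrak a$-differential is that of the polynomial de Rham complex of $\mathfrak a$, which is exact in polynomial degrees $1,\dots,p-1$ by Euler's identity. What remains is $\ext U'\otimes v_+^k\otimes\Sym^{d-k}\Hom_A(G,Y)$, with zero differential. Its part of degree $d-k'$ in the $U_i$ is as stated.
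\end{proof}

We have $\Hom_A(P,G_V)=V_j^{\oplus2}\oplus\Pi(V_{j-1}\oplus V_{j+1})$, where $V_{-1}=V_0$ and $V_\ell=0$. So if each $P_\bmu$ is recorded as $s_\bmu$, the multiplicity space of $S_\bnu V_\bullet$ in $\cX_k(G_V)$ has Euler characteristic $\xi_{j,k}(s_\bnu)$. Propositions~\ref{Nprop}(ii) and~\ref{pairing} now give
\begin{equation}\label{euler}
\langle\xi_{j,k}(f),n_\bmu\rangle=(-1)^{k-k'}\langle e_{k-k'}[X_j]\,f,s_{\bar\bmu}\rangle
\end{equation}
whenever $k>g_j$, $f$ has degree $d-k$, and $\bmu$ is $j$-long of level $k'$.

\section{Representations of double covers of symmetric groups}\label{blocksec}

\subsection{Quiver Hecke superalgebras}\label{qhsec}
We use the following facts from \cite{KKT,KKO}; see also \cite{KL} and \cite[Chapter 22]{K1}. Put $\epsilon=0$ or $1$ according as a spin block has type $\mathtt M$ or $\mathtt Q$. The block is Morita superequivalent to $H\otimes\mathcal C_\epsilon$, where $H$ is a cyclotomic quiver Hecke superalgebra and $\mathcal C_\epsilon$ is the Clifford superalgebra of rank $\epsilon$. The irreducible supermodules in the block correspond to the irreducible $H$-modules, and we identify the two Grothendieck groups. The algebra $H$ is weakly symmetric, and has a duality fixing its irreducible modules.

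There are exact functors $E_i,F_i$ between these module categories, which preserve projectives and have divided powers. They categorify the basic module $V(\Lambda_0)$ of type $A^{(2)}_{2\ell}$, and the irreducible modules form its crystal. They agree with $i$-restriction and $i$-induction of spin supermodules, except that the latter carry an extra multiplicity $2$ when passing from type $\mathtt Q$ to type $\mathtt M$.

Take a real vector space with basis $|\la\rangle$ indexed by strict partitions. Let $F_i$ add an $i$-node in all possible ways, with coefficient $\sqrt2$ for a $0$-node outside the first column and $1$ otherwise, and let $E_i$ be its transpose. By the branching rule \cite[\S5.2]{FKM}, the map
\begin{equation}\label{dec}
|\la\rangle\longmapsto2^{(\epsilon-a(\la))/2}[\mathrm S(\la)]
\end{equation}
commutes with $E_i$ and $F_i$. For fixed $i$, the source is a sum of tensor products of $\mathfrak{sl}_2$-modules of dimension at most $3$. So the reflection $\dot\s_i=\exp(E_i)\exp(-F_i)\exp(E_i)$ satisfies
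\begin{equation}\label{refl}
\dot\s_i|\la\rangle=\pm|\s_i\la\rangle .
\end{equation}
Finally, $\epsilon$ is the parity of the number of nodes of non-zero residue. Counting these row by row gives $\epsilon\equiv h(\la^{(0)})+a(\la)\pmod2$.

\subsection{The RoCK block}
For $\bmu\in\Par^J(d)$, let $\mu^+$ be the restricted $p$-strict partition with core $\rho^+$ and quotient $(\bmu,\varnothing)$. Let $H^+$ be the algebra $H$ belonging to $\mathcal B^{\rho^+,d}$.

\begin{thm}[\cite{KL,K3,FKM}]\label{rock}
There is a Morita equivalence between $H^+$ and $W$ taking $\mathrm D(\mu^+)$ to $L_\bmu$. Under it, \eqref{dec} sends $|\la\rangle$ to $2^{h(\la^{(0)})/2}f_\la$.
\end{thm}

\begin{proof}
Given the first statement, the second is the Main Theorem of \cite{FKM}. We only have to match the labels. Kleshchev \cite[\S1.2, steps (1) and (2)]{K3} constructs Gelfand--Graev idempotents $\mathsf f$ and $\mathsf f^\bnu$ such that $\mathsf fH^+\mathsf f\cong W$, and $\mathsf f^\bnu H^+\mathsf f$ is the permutation module for $W$ induced from the coloured Young subgroup of type $\bnu$. Since $H^+$ and $W$ have equally many irreducibles, $D\mapsto\mathsf fD$ is an equivalence. If $\mathsf fD=L_\bmu$, then $\dim\mathsf f^\bnu D$ is the product of Kostka numbers $\prod_jK_{\mu^{(j)}\nu^{(j)}}$.

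By \cite[Proposition 6.13 and Main Theorem]{FKM}, $\dim\mathsf f^\bnu\mathrm D(\mu^+)$ is this same product, multiplied by a constant depending only on $\bnu$. For fixed $\bnu$ the smallest non-zero value of the product is $1$, so the constant is $1$. The Kostka matrix is invertible, so the labels agree.
\end{proof}

\subsection{Crossing one wall}
Consider a step $w\to\s_iw$ of the gallery, from an algebra $H$ to an algebra $H'$. By Lemma~\ref{gallery} and \eqref{depth}, $F_i^2$ kills all $H$-modules. Call an irreducible $H$-module $D$ \emph{exceptional} if $F_iD\ne0$. If the wall has level $k>d$, there are no exceptional modules. Otherwise they are the modules $\tilde e_iL$, where $L$ runs over the irreducibles of a block of weight $d-k$, so there are $|\Par^J(d-k)|$ of them. Write $D\mapsto D'$ for Kashiwara's reflection of the $i$-strings of the crystal.

\begin{lemma}\label{cross}
There is an equivalence $\Theta:D^b(H)\to D^b(H')$ which induces $\pm\dot\s_i$ and sends modules to complexes in degrees $0,1$. If $D$ is not exceptional, then $\Theta D\cong D'$. If $D$ is exceptional, then $\Theta P_D\cong P_{D'}[-1]$, where $P_D$ denotes the projective cover.
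\end{lemma}

\begin{proof}
Let $-n$ be the $\mathfrak{sl}_2$-weight of $H$. By \cite{BK,ELV}, and by \cite{CR} for the even simple roots, the Rickard complex with terms $E_i^{(n+r)}F_i^{(r)}$ induces a derived equivalence lifting $\pm\dot\s_i$. Here only $r=0,1$ occur. After shifting, and conjugating by the duality if necessary, these terms lie in degrees $0,1$. If $F_iD=0$, then $\Theta D=E_i^{(n)}D=D'$.

Suppose $D=\tilde e_iL$. The block of $L$ is killed by $F_i$, so $P_D=E_iP_L$ and $P_{D'}=E_i^{(n+1)}P_L$. The $\mathfrak{sl}_2$-relations show that $\Theta P_D$ has the form $P_{D'}^{\oplus(n+1)}\to P_{D'}^{\oplus(n+2)}$. Remove contractible summands, so that the differential lies in the radical. If both terms survived, a non-radical map between them would give a non-zero morphism $\Theta P_D\to\Theta P_D[1]$, which is impossible. Hence $\Theta P_D\cong P_{D'}[-1]$.
\end{proof}

Using Theorem~\ref{rock} and these equivalences, we regard the module category at each alcove of the gallery as the heart of a $t$-structure on $\cD$. In particular each Grothendieck group has the basis $\{s_\bmu\}$. By \eqref{refl}, at every alcove
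\begin{equation}\label{class}
[\mathrm S(\la)]=\pm2^{(h(\la^{(0)})+a(\la)-\epsilon)/2}f_\la=\pm2^{\lfloor\frac12(h(\la^{(0)})+a(\la))\rfloor}f_\la .
\end{equation}

\begin{lemma}\label{exc}
At the step across $\Omega_{j,k}$, where $g_j<k\le d$, we have $F_is_\bmu=0$ if $\mu^{(j)}_1<k$, and $F_is_\bmu\ne0$ if $\mu^{(j)}_1=k$.
\end{lemma}

\begin{proof}
Transported back to the RoCK block, $F_i$ becomes a root vector for the real root attached to $\Omega_{j,k}$. Its kernel therefore does not depend on the minimal gallery by which we reach this wall. So we may assume that all gaps of $\rho$ except $g_j$ equal those of $\rho^+$. The only walls of level at most $d$ crossed earlier are then the $\Omega_{j,k'}$ with $k'>k$.

Suppose $\mu^{(j)}_1<k$. Define a quotient by $\la^{(j)}=\varnothing$, $\la^{(a+1)}=(\mu^{(a)})'$ for $a\ge j$, and $\la^{(a)}=\mu^{(a)}$ for $0<a<j$. If $j>0$, choose $\la^{(0)}$ strict so that $s_{\mu^{(0)}}$ occurs in $\mathsf P_{\la^{(0)}}$; see \cite[Lemma 2.4]{FKM}. Then $L_\bmu$ is a composition factor of $\mathrm S(\la)$ in the RoCK block. By Lemma~\ref{addable}, at each step up to and including the present one, the relevant induction functor kills $\mathrm S(\la)$, and hence all its composition factors. By Lemma~\ref{cross}, $L_\bmu$ remains one of these factors throughout. So $F_is_\bmu=0$.

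Now let $\nu$ be any strict partition in the target block of $F_i$, and put $m=h(\nu^{(j+1)})$. We have $\nu^{(j)}_1+m\le d-k<k$. So we can form a quotient $\la$ by adding a new first row of length $k-m$ to $\nu^{(j)}$ and a new first column of length $m$ to $\nu^{(j+1)}$. Lemma~\ref{addable} shows that $F_if_\la$ is a non-zero multiple of $[\mathrm S(\nu)]$. Moreover $f_\la$ only involves $s_\bmu$ with $\mu^{(j)}_1\le\la^{(j)}_1+h(\la^{(j+1)})=k$. Hence the vectors $F_is_\bmu$ with $\mu^{(j)}_1=k$ span the rational Grothendieck group of the target block. Their number $|\Par^J(d-k)|$ equals its dimension, so none of them is zero.
\end{proof}

\section{Irreducible modules and proof of the main theorem}\label{mainsec}

\subsection{The irreducible modules as complexes}

\begin{thm}\label{simples}
As objects of $\cD$, the irreducible modules belonging to $\mathcal B^{\rho,d}$ are the $L_\bmu$ with $\bmu$ short and the $N_\bmu[1]$ with $\bmu$ long.
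\end{thm}

\begin{proof}
At a given alcove of the gallery, let $(\cD^{\le0},\cD^{\ge0})$ be the $t$-structure and $\cH$ its heart. Say that $\bmu$ is \emph{passed} if it is $j$-long of level $k$ and $\Omega_{j,k}$ has been crossed. We write $\cX_{j,k}$ for $\cX_k$ to show the dependence on $j$. We prove the following by induction along the gallery.
\begin{itemize}
\item[(a)] The simple objects of $\cH$ are the $N_\bmu[1]$ with $\bmu$ passed and the $L_\bmu$ with $\bmu$ not passed.
\item[(b)] $N_\bmu\in\cD^{\le0}$ if $\bmu$ is long and not passed.
\item[(c)] $\cX_{j,k}(Y)\in\cD^{\ge1}$ if $k\le d$ and $\Omega_{j,k}$ has been crossed.
\end{itemize}
At the RoCK block these hold by Proposition~\ref{Nprop}(i). A wall of level greater than $d$ does not change the $t$-structure. So consider the step across $\Omega_{j,k}$ with $g_j<k\le d$, and mark the new $t$-structure by primes. Lemma~\ref{cross} gives
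\begin{equation}\label{tilt}
\cD^{\le-1}\subseteq\cD'^{\,\le0}\subseteq\cD^{\le0},\qquad \cD^{\ge0}\subseteq\cD'^{\,\ge0}.
\end{equation}

\emph{Step 1: the exceptional projectives.} The $L_\bmu$ with $\mu^{(j)}_1=k$ are simple in $\cH$ by (a), and exceptional by Lemma~\ref{exc}. By counting, there are no other exceptional objects. Let $X$ be the sum of their projective covers in $\cH$. It is also the sum of their injective hulls. The simple objects of $\cH'$ are the non-exceptional simple objects of $\cH$, together with those in the head of the projective object $X[1]$.

Let $G$ be a projective $A$-supermodule and $D$ a non-exceptional simple object. Then $\Hom_\cD(\cX_{j,k}(G),D[n])=0$ for all $n$. For $D=L_\bnu$ this is Lemma~\ref{Xlem}(i). For $D=N_\bnu[1]$ it follows from Proposition~\ref{pairing} if $\bnu$ is $j$-long, and from Proposition~\ref{Nprop}(iii) otherwise. If instead $D$ is exceptional, the same space vanishes for $n\ne0$, by Lemma~\ref{Xlem}(i). Hence $\cX_{j,k}(G)$ is a projective object of $\cH$ whose indecomposable summands are summands of $X$. All of these occur when $G=G_V$. Since $X\in\cH'[-1]$, Lemma~\ref{Xlem}(ii) now gives $\cX_{j,k}(Y)\in\cD'^{\,\ge1}$, and also
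\begin{equation}\label{orth}
\Hom_\cD(D,\cX_{j,k}(Y)[n])=0\qquad\text{for all $n$ and all non-exceptional $D$.}
\end{equation}
Together with \eqref{tilt}, this proves (c) for the new alcove.

\emph{Step 2: a vanishing statement.} Suppose $\mu^{(j)}_1=k$ and $D$ is non-exceptional. We claim that
\begin{equation}\label{van}
\Hom_\cD(D,N_\bmu[n])=0\qquad\text{for }n\le1.
\end{equation}
By repeated use of \eqref{tilt}, the ordinary cohomology of $D$ lies in degrees at most $0$. So $\Hom_\cD(D,(C_\bmu/N_\bmu)[n-1])=0$ by Proposition~\ref{Nprop}(i). It remains to see that $\Hom_\cD(D,C^k[n])=0$, and we check this on the factors in Lemma~\ref{Xlem}(iii). Those with $b=0$ are covered by \eqref{orth}. Those with $b\ge1$ lie in $\cD^{\ge2}$ by (c). This proves \eqref{van}.

\emph{Step 3: the new simple objects.} Keep $\bmu$ as in Step 2, and put $Z=N_\bmu[1]$. By (b) and \eqref{tilt}, $Z\in\cD^{\le-1}\subseteq\cD'^{\,\le0}$. By Proposition~\ref{pairing}, $\Hom_\cD(\cX_{j,k}(G_V),N_\bmu[n])$ is zero for $n\ne0$ and is $S_{\bar\bmu}V_\bullet$ for $n=0$. Compare this with Lemma~\ref{Xlem}(i). It shows that the cohomology of $Z$ with respect to $\cH'$ has exactly one composition factor from the head of $X[1]$. This factor lies in degree $0$, and is the one corresponding to $L_\bmu$ in Lemma~\ref{cross}.

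If the lowest non-zero cohomology of $Z$ were in a degree $n<0$, it would have a non-exceptional simple subobject $D$. This would give a non-zero map $D\to N_\bmu[n+1]$, contradicting \eqref{van}. So $Z\in\cH'$. By \eqref{van} it has no non-exceptional simple subobject. It has no non-exceptional simple quotient either, because $Z\in\cD^{\le-1}$ and such a quotient lies in $\cH$. Therefore $Z$ is simple, which proves (a).

Finally, let $\bnu$ be long and still not passed. Then $\Hom_\cD(X,N_\bnu)=0$, by Proposition~\ref{pairing} or Proposition~\ref{Nprop}(iii). So $N_\bnu$ is an extension of an object of $\cD^{\le-1}$ and an object of $\cH$ without exceptional composition factors. Both lie in $\cD'^{\,\le0}$, which proves (b).

At the end of the gallery every long multipartition is passed, by Lemma~\ref{gallery}.
\end{proof}

\subsection{Proof of the main theorem}\label{proofsec}
Let $\mathrm D_\bmu$ be the irreducible supermodule corresponding to $L_\bmu$ or $N_\bmu[1]$. By Lemma~\ref{cross} and Step 3 above, $\mathrm D_\bmu=\mathrm D(\mu)$, where $\mu$ is obtained from $\mu^+$ by applying Kashiwara's crystal reflections along the gallery. By Proposition~\ref{Nprop}(ii), the class of $\mathrm D_\bmu$ is $s_\bmu$ if $\bmu$ is short and $-n_\bmu$ if $\bmu$ is long. We check that $\{\pi_\bmu\}$ is the dual basis.

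Let $\bmu$ be $j$-long of level $k$. Then $\pi_\bmu$ is a combination of $s_\bnu$ with $\bnu$ $j$-long. So it is orthogonal to $[\mathrm D_\bnu]$ unless $\bnu$ is $j$-long, by Proposition~\ref{Nprop}(iii). If $\bnu$ is $j$-long of level $k'$, then \eqref{euler} gives
\[
\langle\pi_\bmu,-n_\bnu\rangle=\sum_{r=0}^{k-k'}(-1)^{k-k'-r}\bigl\langle e_{k-k'-r}[X_j]\,h_r[X_j]\,s_{\bar\bmu},s_{\bar\bnu}\bigr\rangle=\delta_{\bmu\bnu}.
\]
Now let $\bmu$ be short. By what we have just shown, $\langle\pi_\bmu,s_\bnu\rangle=\delta_{\bmu\bnu}$ for short $\bnu$, and $\langle\pi_\bmu,n_\bnu\rangle=\langle s_\bmu,n_\bnu\rangle-\langle s_\bmu,n_\bnu\rangle=0$ for long $\bnu$.

So $[\mathrm S(\la):\mathrm D_\bmu]$ is the inner product of \eqref{class} with $\pi_\bmu$. It is non-negative, and the Main Theorem follows.\qed

\subsection{Proof of the corollary}
The equivalences in Theorem~\ref{rock} and Lemma~\ref{cross} are graded, once the degrees of $A$ are doubled \cite{K3,BK}. So the graded irreducible modules are the degree shifts of the complexes in Theorem~\ref{simples}. All of these complexes lie in non-negative internal degrees. Say that a map has degree $n$ if it raises internal degrees by $n$. We claim that $\Ext^1(\mathrm D_\bnu,\mathrm D_\bmu)$ lies in degrees at most $0$, and in negative degrees unless $\bnu$ is long and $\bmu$ is short.

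For short $\bmu$ this holds because $W$ is non-negatively graded with semisimple degree zero part. Let $\bmu$ be $j$-long of level $k$. Since $C_\bmu/N_\bmu$ lies in negative internal degrees, we may replace $N_\bmu$ by $C_\bmu$ when computing maps of non-negative degree.

If $\bnu$ is not $j$-long, there are no maps from $\mathrm D_\bnu$ to any shift of $C_\bmu$. This follows from Proposition~\ref{Nprop}(iii) and Lemma~\ref{Xlem}, since each $P_{\bm\kappa}$ is injective with socle $L_{\bm\kappa}$.

Suppose $\bnu$ is $j$-long of level $k'$, take $k\le m\le d$, and work in the heart just before $\Omega_{j,m}$. By Proposition~\ref{pairing}, the exceptional composition factors of $N_\bnu$ have bidegree $(k'-m,2m-k')$. The column $\cX^{(c)}$ for $\cX_{j,m}(Y)$ is injective in this heart. By Lemma~\ref{Xlem}(i) its socle can be read from its term in cohomological degree $0$, and so lies in internal degrees at most $m-c$. It contributes to $\Hom(N_\bnu,\cX_{j,m}(Y)[n])$ only if $n=m-k'+c$, so this space lies in degrees at most $-n$. The factor $\ext^bU''\eta^\delta$ in Lemma~\ref{Xlem}(iii) has cohomological degree $b+\delta$ and internal degree at most $-b-\delta$. Hence $\Hom(N_\bnu,C_\bmu[1])$ lies in negative degrees, and the claim is proved.

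The sum of the top degrees of $\Ext^1(\mathrm D_\bnu,\mathrm D_\bmu)$ and $\Ext^1(\mathrm D_\bmu,\mathrm D_\bnu)$ is therefore negative. This sum is unchanged by degree shifts. When the irreducibles are shifted to be self-dual, the two graded spaces are isomorphic, so both lie in negative degrees. Thus all arrows in the quiver of the block have positive degree, and the graded Cartan matrix is congruent to the identity modulo $q\Z[q]$.

Under the categorification of \cite{KKO}, the indecomposable projectives are bar-invariant elements of the integral form of $V(\Lambda_0)$, and the graded Cartan matrix is their Gram matrix for the Shapovalov form. By \cite[Theorem 19.3.5]{Lu}, such almost orthonormal vectors are canonical basis vectors up to sign. In both bases, the vector labelled by a crystal element $b$ with $\varepsilon_i(b)=r$ is congruent, modulo the image of $F_i^{r+1}$, to $F_i^{(r)}$ applied to the vector labelled $\tilde e_i^rb$. Induction on rank shows that each projective contains the canonical basis vector with the same label with coefficient $1$. So the signs are positive and the labels agree. Specialising at $q=1$ as in \cite[\S6]{LT} and applying Brauer reciprocity \cite[\S\S5.3--5.4]{FKM} gives the Corollary.\qed

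\begin{thebibliography}{FKM}

\bibitem[BK]{BK} J.~Brundan \& A.~Kleshchev, Odd Grassmannian bimodules and derived equivalences for spin symmetric groups, \texttt{arXiv:2203.14149}.

\bibitem[CL]{CL} S.~Cautis \& A.~Licata, Vertex operators and 2-representations of quantum affine algebras, \texttt{arXiv:1112.6189}.

\bibitem[CMT]{CMT} J.~Chuang, H.~Miyachi \& K.~M.~Tan, Parallelotope tilings and $q$-decomposition numbers, \emph{Adv.\ Math.} \textbf{321} (2017), 80--159.

\bibitem[CR]{CR} J.~Chuang \& R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann.\ of Math.} \textbf{167} (2008), 245--298.

\bibitem[CT]{CT} J.~Chuang \& K.~M.~Tan, Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module, \emph{J.\ Algebra} \textbf{248} (2002), 765--779.

\bibitem[ELV]{ELV} M.~Ebert, A.~Lauda \& L.~Vera, Derived superequivalences for spin symmetric groups and odd $\mathfrak{sl}(2)$-categorifications, \texttt{arXiv:2203.14153}.

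\bibitem[Fa]{Fa} M.~Fayers, Comparing Fock spaces in types $A^{(1)}$ and $A^{(2)}$, \texttt{arXiv:2207.01879}.

\bibitem[FKM]{FKM} M.~Fayers, A.~Kleshchev \& L.~Morotti, Decomposition numbers for abelian defect RoCK blocks of double covers of symmetric groups, \emph{J.\ London Math.\ Soc.} \textbf{109} (2024), e12852. Numbering follows \texttt{arXiv:2303.03304}.

\bibitem[G]{G} N.~Gonz\'alez, Categorical Bernstein operators and the Boson--Fermion correspondence, \texttt{arXiv:1808.01235}.

\bibitem[KKO]{KKO} S.-J.~Kang, M.~Kashiwara \& S.-j.~Oh, Supercategorification of quantum Kac--Moody algebras, \emph{Adv.\ Math.} \textbf{242} (2013), 116--162; II, \texttt{arXiv:1303.1916}.

\bibitem[KKT]{KKT} S.-J.~Kang, M.~Kashiwara \& S.~Tsuchioka, Quiver Hecke superalgebras, \emph{J.\ Reine Angew.\ Math.} \textbf{711} (2016), 1--54.

\bibitem[K1]{K1} A.~Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

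\bibitem[K2]{K2} A.~Kleshchev, Imaginary Schur--Weyl duality for quiver Hecke superalgebras, \texttt{arXiv:2411.02735}.

\bibitem[K3]{K3} A.~Kleshchev, RoCK blocks of double covers of symmetric groups and generalized Schur algebras, \texttt{arXiv:2411.03653}.

\bibitem[KL]{KL} A.~Kleshchev \& M.~Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, \emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{309} (2025).

\bibitem[Ko]{Ko} B.~Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann.\ of Math.} \textbf{74} (1961), 329--387.

\bibitem[LM]{LM} B.~Leclerc \& H.~Miyachi, Some closed formulas for canonical bases of Fock spaces, \emph{Represent.\ Theory} \textbf{6} (2002), 290--312.

\bibitem[LT]{LT} B.~Leclerc \& J.-Y.~Thibon, $q$-deformed Fock spaces and modular representations of spin symmetric groups, \emph{J.\ Phys.\ A} \textbf{30} (1997), 6163--6176.

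\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[T]{T} K.~M.~Tan, Beyond Rouquier partitions, \texttt{arXiv:math/0506009}.

\bibitem[W]{W} B.~Webster, RoCK blocks for affine categorical representations, \texttt{arXiv:2301.01613}.

\end{thebibliography}
\end{document}
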